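\documentclass[10pt,aps,pra]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{The thirteen types of homogeneous solutions for elliptically polarized light in a Kerr cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the input-output curves of a ring cavity with a Kerr medium, driven by light of arbitrary ellipticity, according to their branches and turning points. Until now this classification was known only from a numerical search. We prove that there are exactly thirteen types, one of which that search did not find. The curves are obtained in closed form. They consist of a branch connected to zero intensity, with at most four turning points, and at most one unconnected branch, whose handedness is always opposite to that of the pump. The ellipticities at which the unconnected branch closes and disappears are given by explicit formulas. The bounds on the turning points rest on a quantity that increases with the pump along complex solutions of the stationary equations.
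\end{abstract}

\maketitle

\section{Introduction}

Two modes of a driven cavity that interact through the Kerr effect can have several stationary states for the same input. They may be counterpropagating waves \cite{kaplan} or the circular components of one beam \cite{haelterman,hoyuelos}. Symmetry breaking has been observed in both settings \cite{delbino,garbin}. For switching and storage, one needs to know which input-output curves such a cavity can have.

M\'artin and Hoyuelos \cite{MH} posed this question for a medium with electric and magnetic nonlinearities, and sorted the curves by their number of bifurcations. They solved it analytically for linear and circular polarization. For elliptical polarization they made a numerical search, which gave eleven cases, one of them with two variants. They also described a further variant that they had not found. Neither the completeness of the list nor the boundaries between its cases were derived.

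Equal pumping of the two modes has since been studied in detail \cite{woodley,hill,bitha}. For unequal pumping, Silver \emph{et al.} \cite{silver} gave local conditions for turning points and critical points. Mazo-V\'asquez \emph{et al.} \cite{mazo} reduced the problem to polynomials of degree nine and located bifurcations through their discriminants. These methods give the bifurcations for chosen parameters, but do not say which complete curves can occur.

Here we answer that question for every detuning and every ratio of cross- to self-phase modulation larger than one. We show that the twelve types of Ref.~\cite{MH} and the missing variant all exist, and that there are no others. We also find exactly where the unconnected branch is open, closed or absent. No step relies on numerical computation.

Section \ref{eqs} contains the equations and some properties of their turning points. The classification is stated and proved in section \ref{hss}. Its consequences for stability are given in section \ref{stab}, and section \ref{concl} contains the conclusions.

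\section{Cavity Equations}
\label{eqs}

\subsection{Stationary intensities}

The circular components of a homogeneous field obey two coupled Lugiato-Lefever equations \cite{lugiato,MH},
\begin{equation}\label{evol}
\partial_t A_\pm=A_{in\pm}-(1+i\Theta)A_\pm+i\alpha\left(a|A_\pm|^2+b|A_\mp|^2\right)A_\pm ,
\end{equation}
with $\alpha=\pm1$, $a=1-k$, $b=1+k$ and $k=B/2$. The constant $B$ is called $\bar B$ in Ref.~\cite{MH}. We take $0<B<2$, that is, $1<b/a<\infty$. Note that $a+b=2$, $b-a=B$ and $b^2-a^2=2B$.

Let $I_\pm=|A_\pm|^2$ and $\Delta=\alpha\Theta$. The effective detunings are
\[
x=aI_++bI_--\Delta,\qquad y=bI_++aI_--\Delta,\qquad\text{so that}\quad y-x=B(I_+-I_-).
\]
If $P$ is the total input intensity and $\lambda$ its fraction in the $+$ component, the stationary states are given by
\begin{equation}\label{stat}
P_+\equiv I_+(1+x^2)=\lambda P,\qquad P_-\equiv I_-(1+y^2)=(1-\lambda)P .
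\end{equation}
By symmetry we may take $\lambda\ge1/2$. We regard $P_\pm$ as functions of $I_\pm$ and define
\[
H=\tfrac12\ln(P_+/P_-),\qquad r=\frac{\lambda}{1-\lambda},\qquad h=\tfrac12\ln r .
\]
As $P$ varies, the solutions trace the level set $H=h$. Its connected components are the \emph{branches}.

The function $H$ changes sign when $I_+$ and $I_-$ are exchanged. It is therefore enough to work in the wedge $\mathcal W=\{I_+>I_->0\}$, where $x<y$. There the level $H=h$ gives the states with $I_+>I_-$, and the level $H=-h$ gives the mirror images of those with $I_+<I_-$. We will use the identities
\begin{equation}\label{diff}
\frac{P_+-P_-}{I_+-I_-}=1+x^2-BI_-(x+y)=1+y^2-BI_+(x+y).
\end{equation}

\subsection{Two kinds of turning points}

A \emph{turning point} is a local extremum of $P$ along a branch. Generically it is a saddle-node bifurcation. Put $p=2xI_+/(1+x^2)$ and $q=2yI_-/(1+y^2)$. The Jacobian of $(\ln P_+,\ln P_-)$ with respect to $(\ln I_+,\ln I_-)$ is
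\begin{equation}\label{J}
J=1+a(p+q)-2Bpq=\frac{b^2-(a-2Bp)(a-2Bq)}{2B}.
\end{equation}
We orient each regular level curve of $H$ so that $dP$ has the sign of $J$.

By Eq.~(\ref{J}), the set $J\le0$ splits into two disjoint closed parts, as also noted in Ref.~\cite{silver}. In the part $\mathcal U$, both $a-2Bp$ and $a-2Bq$ are negative, so $x,y>0$. In the part $\mathcal L$ both are positive. Their product is at least $b^2>a^2$, so $\min(x,y)<0$. Hence $\mathcal L$ is bounded, and it is empty unless $\Delta>0$. It also stays away from the origin, where $J=1$.

A \emph{bend} is a maximal arc of decreasing $P$ that lies in $\mathcal L$. It joins a maximum of $P$ to a minimum, like the middle part of the usual S-shaped curve.

At a zero of $J$ there is a direction with $\delta P_+=\delta P_-=0$, tangent to the branch. Since $b\,\delta y=a\,\delta x+2B\,\delta I_+$, this direction satisfies
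\begin{equation}\label{ker}
\delta I_+=-p\,\delta x,\qquad \delta I_-=-q\,\delta y,\qquad
g\equiv\frac{\delta y}{\delta x}=\frac{a-2Bp}{b}=\frac{b}{a-2Bq}.
\end{equation}
The following three properties hold in $\mathcal W$.

(A) \emph{In $\mathcal U$ we have $H<0$.} Indeed, $b^2\le(2Bp-a)(2Bq-a)\le(2B\sqrt{pq}-a)^2$, which gives
\begin{equation}\label{pq}
B^2pq\ge1 .
\end{equation}
If $H\ge0$, the two forms of Eq.~(\ref{diff}) give $(1+x^2)(1+y^2)\ge B^2I_+I_-(x+y)^2>4B^2I_+I_-xy$. This contradicts Eq.~(\ref{pq}).

(B) \emph{At a zero of $J$ in $\mathcal L$ we have $g>1$.} Otherwise Eq.~(\ref{ker}) gives $p\ge-1/2\ge q$. Then $x<y<0$ and
\[
|x|-|y|=B(I_+-I_-)\le\frac B4\left(|x|+\frac1{|x|}-|y|-\frac1{|y|}\right)<|x|-|y|,
\]
which is absurd.

(C) \emph{If $\mathcal L$ contains a point with $H=H_0\le0$, then every level $H>H_0$ contains a point of $\mathcal L$ with $J<0$.} At the given point $x<0$, so Eq.~(\ref{diff}) gives $ByI_->1$. The condition $2Bq<a$ reads $4ByI_-<a(1+y^2)$, so $y>\sqrt3$. Now decrease $I_-$ to zero at fixed $x$. Along this segment $I_+$ and $y$ increase, so $p$ and $q$ decrease, and $J<0$ by Eq.~(\ref{J}). Meanwhile $H$ goes from $H_0$ to $+\infty$.

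\section{Homogeneous Stationary Solutions}
\label{hss}

\subsection{Linear and circular polarization}
\label{lin}

These cases are known \cite{MH,bitha}, and we recall what will be needed. For $\lambda=1$ we have $I_-=0$ and the scalar Kerr response, with one bend if $\Delta>\sqrt3$.

For $\lambda=1/2$, the symmetric branch is $P=S[1+(S-\Delta)^2]$, with $S=I_++I_-$. On it $J=(1+2p)(1-Bp)$. The zeros in $\mathcal L$ are those of the first factor, which is proportional to $dP/dS$. There are none for $\Delta<\sqrt3$ and two simple ones for $\Delta>\sqrt3$.

On the asymmetric branch, Eq.~(\ref{diff}) vanishes. With $z=(x+y)/2>0$, $\epsilon=(y-x)/2$ and $D=k\Delta$, this gives
\begin{equation}\label{asym}
\epsilon^2=2Dz+(B-1)z^2-1,\qquad P=\frac{4z}{B}\left[1+(az-D)^2\right].
\end{equation}
The part in $\mathcal W$, when it exists, is a regular arc parametrized by $z$. The derivative $dP/dz$ vanishes where $Z=az$ solves $3Z^2-4DZ+D^2+1=0$. Every positive root belongs to the arc, because there $\epsilon^2>2DZ-Z^2-1=Z^2+(Z-D)^2$.

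Near the lower end of the arc $x>0$, so $J>0$ by (A). Thus $J$ has the sign of $dP/dz$ on the whole arc. It has no zeros for $D<\sqrt3$, a double zero for $D=\sqrt3$, and two simple zeros for $D>\sqrt3$. By (A), they lie in $\mathcal L$.

\subsection{Elliptical polarization: the list of cases}

We first define two thresholds. For $\mu\ge1$, set $R(\mu)=1$ if $k(1+\mu)\le1$. Otherwise let $\nu$ be the positive root of
\begin{equation}\label{nu}
\left(k^2+\frac{ab}{\mu^2}\right)\nu^2-k\nu-a=0,
\end{equation}
and set
\begin{equation}\label{R}
T=\sqrt{\frac{k\,[k(1+\nu)-1]}{\nu+a}},\qquad
R(\mu)=\frac{(k-T)(1+T)(1+\nu T)}{(k+T)(1-T)(1-\nu T)} .
\end{equation}
Let $M=\sqrt{1+\Delta^2}$ and $r_1=R(1)$. Let $r_2=R(M)$ if $\Delta>0$, and $r_2=r_1$ if $\Delta\le0$.

Our main result is the following. Let $0<B<2$, let $\Delta$ be real, and let $1/2<\lambda<1$, with $r$ different from the transition values $r_1$ and $r_2$.

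\begin{enumerate}
\item[(i)] The states with $I_+>I_-$ form a single \emph{connected} branch, running from $P=0$ to $P=\infty$. The remaining states have $I_+<I_-$ and form at most one \emph{unconnected} branch. It is open, with both ends at $P=\infty$, for $r<r_1$. It is a closed loop for $r_1<r<r_2$, and it is absent for $r>r_2$.

\item[(ii)] The connected branch has no turning points in $\mathcal U$. The unconnected branch has exactly $n_p'=1$ if it is open and $n_p'=2$ if it is closed. We put $n_p'=0$ if it is absent.

\item[(iii)] All other turning points are ends of bends. There are $n_c\le2$ bends on the connected branch and $n_u\le1$ on the unconnected one. If $n_u=1$, then $n_c\ge1$ and $k\Delta>\sqrt3$.

\item[(iv)] The triples $(n_p',n_c,n_u)$ that occur are exactly the thirteen of Table \ref{tab}.
\end{enumerate}

\begin{table}[h]
\begin{tabular}{l|ccccc}
\hline\hline
$(n_c,n_u)$ & $(0,0)$ & $(1,0)$ & $(2,0)$ & $(1,1)$ & $(2,1)$\\
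\hline
$n_p'=0$ \ ($r>r_2$) & 1 & 4 & 7 & -- & --\\
$n_p'=1$ \ ($r<r_1$) & 2 & 5 & 8 & $8'$ & 11\\
$n_p'=2$ \ ($r_1<r<r_2$) & 3 & 6 & 9 & $9'$ & 12\\
\hline\hline
\end{tabular}
\caption{The thirteen types, labeled by the index $N=1+n_p'+3(n_c+n_u)$ of Ref.~\cite{MH}. A prime marks the variant with one bend on each branch. Type $9'$ is the one not found in Ref.~\cite{MH}.}
\label{tab}
\end{table}

As an illustration, $B=3/2$ and $\Delta=1$ give $r_1\simeq1.83$ and $r_2\simeq2.83$. The closed branch reported for these values in Ref.~\cite{MH} has $r=7/3$, inside this interval. The next four subsections prove (i)--(iv) in turn.

\subsection{The branches in closed form}
\label{closed}

We introduce coordinates $\theta>0$ and $\sigma\in\mathbb R$ in $\mathcal W$ by
\begin{equation}\label{coord}
I_\pm=\tfrac12Me^{\sigma}\cosh\psi\,(1\pm\tanh\theta),\qquad \tanh\psi=k\tanh\theta .
\end{equation}
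Then $x=Me^{\sigma-\psi}-\Delta$ and $y=Me^{\sigma+\psi}-\Delta$. With $\gamma=\Delta/M$ we have $1+x^2=2M^2e^{\sigma-\psi}[\cosh(\sigma-\psi)-\gamma]$, and likewise for $y$ with $\psi\to-\psi$. Therefore
\begin{equation}\label{H}
H=\theta-\psi-\chi,\qquad \tanh\chi=\frac{\sinh\psi\,\sinh\sigma}{\cosh\psi\,\cosh\sigma-\gamma}.
\end{equation}
On a given level, $\chi=\theta-\psi-H$ is a known function of $\theta$. The second equation is then quadratic in $e^\sigma$ (linear if $\chi=\psi$), with roots
\begin{equation}\label{sol}
Me^\sigma=\frac{\Delta\sinh\chi\pm\sqrt{M^2\sinh^2\psi-\sinh^2\chi}}{\sinh(\chi-\psi)} .
\end{equation}
The positive roots, inserted in Eqs.~(\ref{coord}) and (\ref{stat}), give all stationary states.

To see how they fit together, define
\[
F_\mu=\psi+\operatorname{arsinh}(\mu\sinh\psi)-\theta,\qquad
G=\theta-\psi+\operatorname{arsinh}(M\sinh\psi).
\]
Since $d\theta/d\psi\ge1/k>1$, the function $G$ increases from $0$ to $\infty$ with positive derivative. Writing $T=\tanh\psi$, we find
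\begin{equation}\label{dF}
\frac{dF_\mu}{d\psi}=1+\nu-\frac{k(1-T^2)}{k^2-T^2},\qquad
\nu=\left[T^2+\frac{1-T^2}{\mu^2}\right]^{-1/2}.
\end{equation}
This derivative strictly decreases, starting from $1+\mu-1/k$. So $F_\mu$ is strictly concave in $\psi$, vanishes at $\theta=0$, and tends to $-\infty$ as $\theta\to\infty$. It takes positive values if and only if $k(1+\mu)>1$.

In that case, setting the derivative to zero gives $T$ as in Eq.~(\ref{R}), or equivalently $1-T^2=ab(1+\nu)/(\nu+a)$. The definition of $\nu$ then becomes $(\nu-1)(\nu+a)=ab(1-\mu^{-2})\nu^2$, which is Eq.~(\ref{nu}). Finally, $\tanh\operatorname{arsinh}(\mu\sinh\psi)=\nu T$ and $\tanh\theta=T/k$. Hence, in all cases,
\begin{equation}\label{sup}
\sup_{\theta>0} e^{2F_\mu}=R(\mu).
\end{equation}

Now fix $\theta$ and let $\sigma$ run from $-\infty$ to $\infty$. By Eq.~(\ref{H}), $\chi$ goes from $-\psi$ to $\psi$, and $\partial_\sigma\chi$ has the sign of $\cosh\psi-\gamma\cosh\sigma$.

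If $\Delta\le0$, then $H$ falls monotonically from $\theta$ to $-F_1$. The level $h$ is a graph over the interval of $\theta$ where $-F_1<h<\theta$, and it runs from the origin to infinity. The level $-h$ is a graph over the interval $F_1>h$, with both ends at infinity. This interval is nonempty exactly when $r<r_1$.

If $\Delta>0$, then $\chi$ has extrema at $\sigma=\pm\sigma_*$, where $\cosh\sigma_*=\gamma^{-1}\cosh\psi$ and $\sinh\chi=\pm M\sinh\psi$. So $H$ passes through three monotonic stages,
\begin{equation}\label{stages}
\theta\ \nearrow\ G\ \searrow\ -F_M\ \nearrow\ -F_1 .
\end{equation}
Each stage contributes a graph over $\theta$ to a level set.

Let $\theta_1<h<\theta_2<\theta_3$ be such that $G(\theta_1)=-F_1(\theta_2)=-F_M(\theta_3)=h$. These values are unique by monotonicity and concavity. The level $h$ consists of graphs over $[\theta_1,h)$, $[\theta_1,\theta_3]$ and $(\theta_2,\theta_3]$. They join at $\theta_1$ and $\theta_3$ into one curve from the origin to infinity.

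The level $-h$ is empty if $r>r_2$. If $r<r_2$, then $F_M\ge h$ on an interval $[\theta_a,\theta_b]$. The second stage gives a \emph{lower} graph over this interval. The third gives an \emph{upper} graph over the part of it where $F_1<h$. The two join at $\theta_a$ and $\theta_b$. For $r>r_1$ they form a closed loop. For $r<r_1$ the upper graph has one gap, at whose ends $\sigma\to\infty$, and the result is one open curve. This proves (i).

The same description shows that the only possible critical point of $H$ in $\mathcal W$ corresponds to the maximum of $F_M$. Since $r\ne r_2$, our branches are regular curves.

\subsection{Turning points in $\mathcal U$}

By (A), the connected branch does not meet $\mathcal U$. For the level $-h$, we claim that \emph{at every zero of $J$ in $\mathcal U$, $J$ has positive derivative with respect to $\theta$ along the branch.}

At such a zero $0<x<y$ and $g<0$. By Eq.~(\ref{ker}) the tangent can be taken as $\delta I_+=1$, $\delta I_-=-\tau$ with $\tau>0$, and $\theta$ increases in this direction. Let
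\[
c(x)=\frac{3x^2-1}{x(1+x^2)},\qquad X=\frac{1+x^2}{2x},\qquad Y=\frac{1+y^2}{2y},\qquad u=Bp,\qquad v=Bq .
\]
From $p=2xP_+/(1+x^2)^2$ and $\delta P_+=0$ we get $\delta p=c(x)\,\delta I_+$. Similarly $\delta q=c(y)\,\delta I_-$. Hence
\begin{equation}\label{dJ}
\delta J=\frac{b}{|g|}\,[Kc(y)-c(x)],\qquad K=\tau g^2=\frac{\tau^3u^2}{v^2}.
\end{equation}
(The vanishing of $\delta J$ is the critical point condition of Ref.~\cite{silver}.) The first two relations in Eq.~(\ref{ker}) and the relation $y-x=B(I_+-I_-)$ become
\begin{equation}\label{uv}
\frac1u=\tau+\frac aB(\tau-1),\qquad \frac1v=\frac1\tau+\frac aB\Big(\frac1\tau-1\Big),\qquad x+uX=y+vY .
\end{equation}
Thus $\tau\ge1$ implies $u\le1/\tau$ and $v\ge\tau$, while $\tau\le1$ implies $u\ge1/\tau$ and $v\le\tau$. Note also that $x+X$ decreases for $x<1/\sqrt3$ and increases for $x>1/\sqrt3$. There are three cases.

If $x\le1/\sqrt3\le y$, then $c(x)\le0\le c(y)$, and they are not both zero. So $\delta J>0$.

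If $x<y<1/\sqrt3$, then $x+X>y+Y$, and Eq.~(\ref{uv}) forces $\tau>1$. Hence $K\le1/\tau<1$. Since $c(x)<c(y)<0$ in this range, $\delta J>0$.

If $1/\sqrt3<x<y$, then $x+X<y+Y$, and Eq.~(\ref{uv}) forces $\tau<1$. Hence $K=u\,(\tau u)(\tau/v)^2\ge u>1$. Suppose that $Y>uX$. Since $uv\ge1$ by Eq.~(\ref{pq}), we would have $vY>X$, and
\[
y-x=uX-vY<(u-1)X<Y-X .
\]
This is impossible, because $Y-X=\frac12(y-x)(1-\frac1{xy})$. So $Y/X\le u\le K$. As $c(x)=(3-x^{-2})/(2X)$, we obtain $c(x)/c(y)<Y/X\le K$, and again $\delta J>0$. The claim follows.

Consequently, a graph over $\theta$ can leave $\mathcal U$ as $\theta$ increases, but can never enter it. It remains to examine the ends of the graphs. In the coordinates (\ref{coord}),
\[
J=\partial_\theta H\,\partial_\sigma\ln P_--\partial_\sigma H\,\partial_\theta\ln P_- .
\]
At the junctions $\theta_a$ and $\theta_b$ we have $\sigma=\sigma_*>0$, so $y>0$ and $\partial_\sigma\ln P_->0$. The condition $\partial_\sigma H=0$ reads $x(x+\Delta)/(1+x^2)=y(y+\Delta)/(1+y^2)$, so $x>0$ too. There $J$ has the sign of $-dF_M/d\theta$. The junction $\theta_a$ is therefore inside $\mathcal U$, and $\theta_b$ is outside.

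At an end with $\sigma\to\infty$ we have $x,y>0$ and $J\to-3\,dF_1/d\theta$. So the end with smaller $\theta$ is inside $\mathcal U$ and the other one is outside.

For a closed loop, each of the two graphs thus leaves $\mathcal U$ exactly once. For an open branch with $\Delta>0$, the lower graph leaves $\mathcal U$ once. The left piece of the upper graph begins and ends inside $\mathcal U$, and the right piece begins outside, so neither contributes. For $\Delta\le0$ the single graph leaves $\mathcal U$ once. This proves (ii).

\subsection{The number of bends}

Each bend contains one minimum of $P$. As $P$ increases through this value, a pair of complex solutions of Eq.~(\ref{stat}) becomes real, as illustrated in Ref.~\cite{mazo}. This alone does not bound the number of bends, since the same pair might become real many times. We now exclude that possibility. We may assume $\Delta>0$.

Let $I_\pm$ be complex, with $P\ge0$ real. The cubic parts of $P_+$ and $P_-$ have no common zero except the origin, because $0<a<b$. Hence there are always nine solutions, counted with multiplicity, and they depend continuously on $P$. At $P=0$ they are distinct: either $I_+=0$ or $x=\pm i$, and either $I_-=0$ or $y=\pm i$. They are therefore distinct for all but finitely many $P$. We fix a labeling of them as nine continuous, piecewise analytic paths.

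For $P>0$, a solution with real $x$ is entirely real, since $I_+=P_+/(1+x^2)$ and $bI_-=x+\Delta-aI_+$. The same holds for $y$.

The solutions are the critical points, with respect to $x$ and $y$ at fixed $P$, of the potential
\[
\lambda P\arctan x+(1-\lambda)P\arctan y-\tfrac12\left(aI_+^2+2bI_+I_-+aI_-^2\right),
\]
because the quadratic form has differential $I_+dx+I_-dy$. As in the method of steepest descent, we look at the imaginary part of the critical value. It is single valued:
\begin{equation}\label{V}
V=\lambda P\,\omega(x)+(1-\lambda)P\,\omega(y)-\operatorname{Re}I_+\operatorname{Im}x-\operatorname{Re}I_-\operatorname{Im}y,
\qquad \omega(x)=\frac12\ln\left|\frac{x+i}{x-i}\right| .
\end{equation}
For $P>0$, $V$ is continuous along each path and vanishes at real solutions. Since we are at a critical point, only the explicit dependence on $P$ contributes to its derivative. Thus
\begin{equation}\label{dV}
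\frac{dV}{dP}=\lambda\,\omega(x)+(1-\lambda)\,\omega(y)>0\qquad\text{when }\operatorname{Im}x>0\text{ and }\operatorname{Im}y>0 .
\end{equation}

Consider the minimum of a bend, at $P=P_0$. By Eq.~(\ref{ker}), $x$ is a local analytic coordinate on the branch, and $dy/dx=g>0$. The function $P-P_0$ has a zero of even order with positive leading coefficient. For $P$ slightly below $P_0$, the nearby solutions are therefore nonreal and come in conjugate pairs. Choose a path among them with $\operatorname{Im}x>0$. Along it $\operatorname{Im}y/\operatorname{Im}x\to g$ as $P\to P_0$, so $\operatorname{Im}y>0$ as well.

Follow this path toward smaller $P$. By Eq.~(\ref{dV}), $V$ decreases from zero as long as both imaginary parts are positive. They could only stop being positive at a real solution, where $V=0$. Hence
\begin{equation}\label{path}
\operatorname{Im}x>0,\qquad \operatorname{Im}y>0,\qquad V<0\qquad\text{for all } 0<P<P_0 .
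\end{equation}
The minimum is thus the first real point of its path, so different bends use different paths. The path that starts at the origin is real for small $P$. Only three starting points are then compatible with Eq.~(\ref{path}):
\[
Z_+:\ x=i,\ I_-=0;\qquad Z_0:\ x=y=i;\qquad Z_-:\ y=i,\ I_+=0 .
\]
This already gives $n_c+n_u\le3$.

To decide which branch each path can reach, we show that $\operatorname{Im}y-\operatorname{Im}x$ cannot vanish while Eq.~(\ref{path}) holds. Suppose that $x=x'+iw$ and $y=y'+iw$, with $x',y'$ real and $w>0$. Then $I_\pm=I_\pm'+iw/2$ with $I_\pm'$ real, and $y'-x'=B(I_+'-I_-')$. This difference is not zero, because $P_+\ne P_-$. From $\operatorname{Im}I_+=-2P_+x'w/|1+x^2|^2$ we get $x'<0$, and likewise $y'<0$. The imaginary parts of Eq.~(\ref{stat}) give
\[
4x'I_+'+x'^2=w^2-1=4y'I_-'+y'^2 .
\]
Subtracting the outer members and dividing by $I_+'-I_-'$, we find
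\[
B(I_+'+I_-')=a(x'+y')<0 .
\]
Then Eq.~(\ref{V}) gives $V>0$, in contradiction with Eq.~(\ref{path}).

So $\operatorname{Im}y-\operatorname{Im}x$ has the sign of $g-1$ for all $0<P<P_0$. By (B) and its mirror image, this sign is positive for a bend of the connected branch and negative for a bend of the unconnected one.

At $Z_+$ the difference equals $b/a-1>0$, and at $Z_-$ it equals $1-b/a<0$. At $Z_0$ we have $I_\pm=(\Delta+i)/2$. Hence $x=i+P_+/(i\Delta-1)+O(P^2)$, and similarly for $y$, so that
\[
\operatorname{Im}y-\operatorname{Im}x=\frac{(2\lambda-1)\Delta}{1+\Delta^2}\,P+O(P^2)>0
\]
for small $P$. Bends of the connected branch can thus use only $Z_+$ and $Z_0$, and bends of the unconnected branch only $Z_-$. Therefore $n_c\le2$ and $n_u\le1$.

Finally, if $n_u=1$, we apply (C) with $H_0=-h$. The level $h$ then has a bend, so $n_c\ge1$. The level $0$ has a point of $\mathcal W$ with $J<0$, so $k\Delta>\sqrt3$ by section \ref{lin}. This proves (iii).

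\subsection{Existence of the thirteen types}

Statements (i)--(iii) leave only the entries of Table \ref{tab}. We now show that each one occurs.

\emph{Nearly linear polarization.} Fix $B$ and $\Delta\neq\sqrt3$, and let $r\to1^+$. Since $\mathcal L$ is bounded and avoids the origin, the ends of bends can only accumulate at the zeros of $J$ in $\mathcal L$ found in section \ref{lin}, or at their mirror images. By Eq.~(\ref{diff}), the level $H=0$ is regular in $\mathcal L$. Each simple zero therefore continues to exactly one turning point. The symmetric bend continues to a bend close to the diagonal, on the side $I_+>I_-$, because Eq.~(\ref{diff}) is positive there. For $r$ close enough to 1 we obtain
\[
(n_c,n_u)=\begin{cases}(0,0),&\Delta<\sqrt3,\\ (1,0),&\sqrt3<\Delta<\sqrt3/k,\\ (2,1),&\Delta>\sqrt3/k.\end{cases}
\]
For $\Delta=\sqrt3/k$, apply (C) to the double zero. The segment used in (C) keeps a fixed distance from the diagonal, so it provides a second bend on the connected branch. By (iii), $(n_c,n_u)=(2,0)$.

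For $B=3/2$ we have $r_1>1$, which gives types 2, 5, 8 and 11. For $B=1$ and $\Delta>0$ we have $r_1=1<r_2$, which gives types 3, 6, 9 and 12. For $B=1/2$ and $\Delta=1$ or $2$ we have $r_2=1$, which gives types 1 and 4.

\emph{Type 7.} Take $B=2/3$, $\Delta=3$ and $r=10$. By concavity, $F_M\le(1+M-1/k)\operatorname{artanh}k$. Hence $r_2\le2^{\sqrt{10}-2}<4$, and there is no unconnected branch. Impose $aP_+=3$, so that
\[
aI_+=\frac3{1+x^2},\qquad aI_-=\frac{x+3-aI_+}2,\qquad y=2aI_++aI_--3 .
\]
The remaining equation is $aP_-=0.3$. At $x=-3$ we have $aP_-<0$, and at five other points substitution gives
\[
\begin{array}{c|ccccc}
x&-2&-1&-3/4&-1/2&1\\ \hline
aI_-&0.2&0.25&0.165&0.05&1.25\\
y&-1.6&0.25&1.005&1.85&1.25\\
aP_-&>0.7&<0.27&>0.33&<0.23&>3
\end{array}
\]
There are five crossings of the value $0.3$. The connected branch thus has five states at the same $P$, which requires $n_c=2$.

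\emph{Types $8'$ and $9'$.} Take $\Delta=4$ and $r=\rho b/a$, with $\rho=1/8$ or $1/2$, and let $a$ be small, that is, $B$ close to 2. With $\zeta=e^{-2\theta}\in(0,1)$ we have $e^{2F_1}=\zeta(b+a\zeta)^2/(a+b\zeta)^2$. The maximum of $\zeta/(a+b\zeta)^2$ is $1/(4ab)$, and $b\le b+a\zeta\le2$. Equation (\ref{sup}) then gives
\[
\frac b{4a}\le r_1\le\frac1{ab}.
\]
So $r<r_1$ for $\rho=1/8$, and $r>r_1$ for $\rho=1/2$.

Put $s=aI_+$ and $w=bI_-$, so that $x=s+w-4$. At the point $s=5/2$, $w=1/2$ we have $x=-1$. As $a\to0$,
\[
ap=-\frac52,\qquad aq\to0,\qquad 2Bpq\to-1,\qquad \frac ab\,\frac{P_-}{P_+}\to\frac58 .
\]
Thus $J\to-1/2$, and for small $a$ this point lies in $\mathcal L$ with $H<-h$. By (C), the unconnected branch exists and has a bend.

It remains to show that $n_c=1$. On the part $x<0$ of the connected branch, $x$ is bounded, $bI_+\le y+4$, and $I_-=I_+(1+x^2)/[r(1+y^2)]$. Hence $I_-$ and $I_+I_-$ are uniformly $O(a)$, and so are $q$ and $pq$. It follows that
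\[
x=s-4+O(a),\qquad J=1+\frac{2xs}{1+x^2}+O(a).
\]
All turning points therefore approach the two nondegenerate turning points of $s[1+(s-4)^2]$. Near them, the equation of the branch is
\[
\rho w\left[a^2+(bs+a^2w/b-4a)^2\right]=a^2s(1+x^2).
\]
By the implicit function theorem it has a unique small solution $w(s)$, which tends to zero with all its derivatives as $a\to0$. So $aP_+=s(1+x^2)$ has exactly one turning point near each of the two, and $n_c=1$.

For all sufficiently small $a$, then, $\rho=1/8$ gives type $8'$ and $\rho=1/2$ gives type $9'$. This proves (iv).

\section{Stability}
\label{stab}

The classification limits the number of states that can be stored. We use the known linearization of Eq.~(\ref{evol}) for homogeneous perturbations \cite{woodley,hill}. After the phases are eliminated, the intensity perturbations obey
\[
\delta\ddot{\mathbf I}+2\,\delta\dot{\mathbf I}+\mathsf Q\,\delta\mathbf I=0,\qquad
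\mathsf Q=\frac{\partial(P_+,P_-)}{\partial(I_+,I_-)}=
\begin{pmatrix}1+x^2+2axI_+&2bxI_+\\ 2byI_-&1+y^2+2ayI_-\end{pmatrix}.
\]
We call a state stable if all these perturbations decay. Since $\det\mathsf Q$ has the sign of $J$, stability requires $J>0$. It is guaranteed if both eigenvalues of $\mathsf Q$ are real and positive.

By (ii) and (iii), $P$ increases on at most three arcs of the connected branch and two of the unconnected one. Thus \emph{at any input there are at most three stable states with the handedness of the pump, and at most two with the opposite handedness.}

Both bounds are attained together. Take $B=2/3$, the value for which two stable asymmetric pairs were found numerically at equal pumping in Ref.~\cite{bitha}. Let $\Delta=6$, $\lambda=1/2$ and $P=18$.

There is a symmetric state with $S<1$ and $-1/5<p<0$. The eigenvalues of $\mathsf Q$ there are $(1+x^2)(1+2p)$ and $(1+x^2)(1-Bp)$, both positive.

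Equation (\ref{asym}) has the simple root $z=3$, where $x,y=3\mp\sqrt8>0$. There $\mathsf Q$ has positive entries, and positive determinant by (A), so its eigenvalues are positive.

Equation (\ref{asym}) also has a maximum $P=18$ at $z=3/2$, where $\epsilon^2=17/4$ and the eigenvalues are $0$ and $13$. For slightly smaller $z$ we have $J>0$, and both are positive.

Counting mirror images, there are five stable states for $P$ slightly below 18. They persist for $\lambda$ slightly above $1/2$, three with $I_+>I_-$ and two with $I_+<I_-$.

\section{Conclusions}
\label{concl}

For elliptically polarized input and $0<B<2$, the stationary response of the cavity belongs to one of thirteen types, and all of them occur. This proves and completes the numerical list of Ref.~\cite{MH}. The additional type has a closed unconnected branch and one bend on each branch.

States with handedness opposite to the pump were noticed in Ref.~\cite{MH} for some parameters. We have shown that they make up exactly the unconnected branch. That branch extends to arbitrarily high power for $r<r_1$, is confined to a finite range of powers for $r_1<r<r_2$, and disappears for $r>r_2$. Equations (\ref{nu}) and (\ref{R}) thus give the imbalance beyond which no stationary state of reversed handedness exists at any power.

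As in Ref.~\cite{MH}, the types record branches and turning points. They do not record Hopf bifurcations or the order of the turning points in $P$. We have not obtained closed formulas for the surfaces on which $n_c$ and $n_u$ change, and the degenerate values $B=0$ and $B=2$ were left aside. Since only Eq.~(\ref{evol}) was used, the results also apply to counterpropagating modes with equal detunings and unequal pump powers.

\end{document}
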